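\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\scpr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\set}[1]{\left\{ #1\right\}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

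\begin{document}
\title{\bf The Algebra of Finite Sums of Toeplitz Products on the Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.8cm}
\begin{abstract}
We determine which operators on the Fock space are finite sums of products of Toeplitz operators with bounded symbols, without taking any closure. They are exactly the operators with Gaussian off-diagonal decay. For smooth symbols we obtain a necessary and sufficient condition for every prescribed number of factors. In addition, we prove a M\"obius invariant Brown--Halmos theorem for arbitrary bounded symbols on the Bergman space.
\end{abstract}

\section{Introduction}

What kind of operator is a product of Toeplitz operators? On the Hardy space, Brown and Halmos \cite{BroHa} proved that $T_fT_g$ is a Toeplitz operator only if $\bar f$ or $g$ is holomorphic. Ahern and \v{C}u\v{c}kovi\'c \cite{AhCu} obtained the same conclusion on the Bergman space for harmonic symbols, but for general symbols there are many further examples \cite{LSZ}. On the Fock space, products of Toeplitz operators are the basic objects of Berezin--Toeplitz quantization. They are well understood asymptotically and up to norm closure. The purpose of this paper is to describe their linear span exactly. We first fix the notation and recall what is known.

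For $t > 0$, the Fock space $H^2_t$ consists of the entire functions on $\C^n$ that are square integrable with respect to
\[\mathrm{d}\mu_t(z) = (\pi t)^{-n}e^{-\abs{z}^2/t} \dd v(z),\]
where $v$ is the Lebesgue measure. Its normalized reproducing kernels $k_z(w) = e^{(\scpr{w}{z} - \abs{z}^2/2)/t}$ satisfy $\abs{\scpr{k_z}{k_w}} = e^{-\abs{z-w}^2/(2t)}$. The Toeplitz operator with symbol $f \in L^{\infty}(\C^n)$ is the compression of multiplication by $f$ to $H^2_t$, that is,
\begin{equation} \label{Toeplitz}
T_f^{(t)}h = \frac{1}{(\pi t)^n}\int_{\C^n} f(u)\scpr{h}{k_u}k_u \dd v(u).
\end{equation}
We write $C_b^{\infty}(\C^n)$ for the smooth functions that are bounded together with all their derivatives. The heat transform of $f$ at time $s > 0$ is
\[f^{(s)}(z) = \frac{1}{(\pi s)^n}\int_{\C^n} f(u)e^{-\abs{z-u}^2/s} \dd v(u),\]
and $f^{(0)} := f$.

Bauer \cite[Theorem 16]{Bauer} showed that $T^{(t)}_{f^{(t)}}T^{(t)}_{g^{(t)}}$ is again a Toeplitz operator with bounded symbol for all bounded $f$ and $g$. Hagger \cite{Hagger} deduced from this that $T_f^{(t)}T_g^{(t)}$ is a Toeplitz operator up to an error $o(t^k)$ as $t \to 0$, provided that the derivatives of $f$ and $g$ up to order $2k$ are bounded and uniformly continuous. For fixed $t$ this error cannot be ignored, and one is led to the algebra of finite sums of finite products of Toeplitz operators. The norm closure of this algebra is the Toeplitz algebra, which has several intrinsic descriptions. By a theorem of Xia \cite{Xia} it is the closure of the set of Toeplitz operators and also the closure of the weakly localized operators. It also coincides with the algebra of band-dominated operators \cite{Hagger2} and with the algebra of operators on which the phase space translations act norm continuously \cite{Fulsche}. We refer to \cite{BaFuRo} for a survey.

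All of these descriptions concern the closure. For the algebra itself there is a familiar necessary condition, which is the starting point of the theory of localized operators \cite{XiaZheng}. If $S$ is a finite sum of products of $N$ Toeplitz operators with bounded symbols, then inserting \eqref{Toeplitz} and convolving $N+1$ Gaussians gives
\begin{equation} \label{necessary}
\abs{\scpr{Sk_z}{k_w}} \leq C\exp\left(-\frac{\abs{z-w}^2}{2(N+1)t}\right), \qquad z,w \in \C^n.
\end{equation}
For $N = 1$, Amour and Nourrigat \cite{AmNo} showed that slightly faster decay is sufficient; see \cite{LiLuZu} for another criterion in this case. For $N \geq 2$ we are not aware of any converse. Our main result is that the size of the kernel is the only obstruction, for every $N$ and with the same exponent.

\begin{thm} \label{mthm}
Let $t > 0$ and $N \geq 1$. For a bounded operator $S$ on $H^2_t$ the following are equivalent:
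\begin{itemize}
\item[(i)] $S$ is a finite sum of products $T^{(t)}_{f_1} \cdots T^{(t)}_{f_N}$ with $f_1, \ldots, f_N \in C_b^{\infty}(\C^n)$.
\item[(ii)] For every $M \in \N$ there is a constant $C_M$ such that
\[\abs{\scpr{Sk_z}{k_w}} \leq \frac{C_M}{(1+\abs{z-w})^M}\exp\left(-\frac{\abs{z-w}^2}{2(N+1)t}\right), \qquad z,w \in \C^n.\]
\end{itemize}
In this case at most $4^{nN}$ summands are needed in (i).
\end{thm}

Together with \eqref{necessary}, this identifies the algebra generated by all Toeplitz operators with bounded symbols. It also shows that this algebra consists precisely of the operators for which the approximation in Xia's theorem takes place at a power rate.

\begin{cor} \label{cor_algebra}
For a bounded operator $S$ on $H^2_t$ the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is a finite sum of finite products of Toeplitz operators with symbols in $L^{\infty}(\C^n)$.
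\item[(ii)] $S$ is a finite sum of finite products of Toeplitz operators with symbols in $C_b^{\infty}(\C^n)$.
\item[(iii)] There are $C,c > 0$ with $\abs{\scpr{Sk_z}{k_w}} \leq Ce^{-c\abs{z-w}^2}$ for all $z,w \in \C^n$.
\item[(iv)] There is a $\delta > 0$ with $\inf\big\{\|S - T_f^{(t)}\| : \norm{f}_{\infty} \leq R\big\} = O(R^{-\delta})$ as $R \to \infty$.
\end{itemize}
\end{cor}

The number of factors can be read off from the rate of decay, and it is not bounded on the algebra. For example, the dilation $(D_{\lambda}h)(z) = h(\lambda z)$ with $-1 < \lambda < 1$ satisfies
\begin{equation} \label{dilation}
\abs{\scpr{D_{\lambda}k_z}{k_w}} = \exp\left(-\frac{(1+\lambda)\abs{z-w}^2 + (1-\lambda)\abs{z+w}^2}{4t}\right).
\end{equation}
If $N < \frac{1-\lambda}{1+\lambda} < N+1$, then $D_{\lambda}$ is a finite sum of products of $N+1$ Toeplitz operators with bounded symbols, but not of $N$ (take $w = -z$ in \eqref{necessary}).

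The proof of Theorem \ref{mthm} also works for a fractional number of factors. This gives the exact range in which a composition theorem like Bauer's holds, and a converse at the end of this range.

\begin{cor} \label{cor_sharp}
Let $s,s' > 0$. The product $T^{(t)}_{f^{(s)}}T^{(t)}_{g^{(s')}}$ is a Toeplitz operator with bounded symbol for all $f,g \in C_b^{\infty}(\C^n)$ if and only if $4ss' \geq t^2$. If $4ss' = t^2$, then the finite sums of these products are exactly the operators $T_h^{(t)}$ with $h \in C_b^{\infty}(\C^n)$.
\end{cor}

It is remarked in \cite[Section 4]{Hagger} that Bauer's theorem has no counterpart on the Bergman space. Our second theorem explains this. Let $A^2(\D)$ be the unweighted Bergman space of the unit disc, let $T_f$ denote its Toeplitz operators, and let $\Aut(\D)$ be the M\"obius group of the disc. We show that only the products found by Brown and Halmos remain Toeplitz operators when one factor is moved by $\Aut(\D)$. No harmonicity or regularity of the symbols is assumed.

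\begin{thm} \label{mthm2}
For $f,g \in L^{\infty}(\D)$ the following are equivalent:
\begin{itemize}
\item[(i)] For every $\varphi \in \Aut(\D)$ there is an $h_{\varphi} \in L^{\infty}(\D)$ with $T_fT_{g \circ \varphi} = T_{h_{\varphi}}$ on $A^2(\D)$, and $\norm{h_{\varphi}}_{\infty}$ is bounded on compact subsets of $\Aut(\D)$.
\item[(ii)] $\bar f$ or $g$ is holomorphic.
\end{itemize}
\end{thm}

Theorem \ref{mthm} is proved in Section 2 and its two corollaries in Section 3. Section 4 contains the proof of Theorem \ref{mthm2}, and Section 5 collects the questions that our arguments leave open.

\section{Proof of Theorem 1}

The proof has two parts. We first translate the decay of the kernel into a growth condition for the complexified translates of $S$. This condition is additive under products. We then divide $S$ by suitable theta series of Weyl operators.

The unitary map $h \mapsto h(\sqrt{t}\,\cdot)$ reduces all statements to $t = 1$. We assume this in Sections 2 and 3 and omit $t$ from the notation. The letter $C$ denotes constants that may change from line to line.

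We identify $\C^n$ with $\R^{2n}$ and write $J$ for the complex structure of $\C^n$. This leaves the notation $\zeta = x+iy$, $x,y \in \R^{2n}$, free for the points of the complexification $\C^{2n}$. The Berezin transform $\tilde S(x) = \scpr{Sk_x}{k_x}$ determines the bounded operator $S$, and $\widetilde{T_f} = f^{(1)}$ (see \cite{Zhu}). Since $\scpr{Sk_z}{k_w}/\scpr{k_z}{k_w}$ is holomorphic in $(w,\bar z)$, the function $\tilde S$ extends to an entire function on $\C^{2n}$, given by this quotient with $w = x+Jy$ and $z = x-Jy$. In particular, $\abs{z-w} = 2\abs{y}$ and
\begin{equation} \label{Berezin}
|\tilde S(x+iy)| = e^{2\abs{y}^2}\abs{\scpr{Sk_{x-Jy}}{k_{x+Jy}}} \leq e^{2\abs{y}^2}\norm{S}.
\end{equation}
Conversely, let $F$ be entire on $\C^{2n}$ with $\abs{F(x+iy)} \leq e^{2\abs{y}^2}m(y)$, where $m$ is bounded and integrable. By Young's inequality, the kernel $F(x+iy)e^{\scpr{w}{z}}$ defines a bounded integral operator on $L^2(\mu_1)$. The kernel is holomorphic in $(w,\bar z)$, so the reproducing property shows that this operator restricts to an operator $A$ on $H^2$ with
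\begin{equation} \label{Schur}
\tilde A = F \quad \text{and} \quad \norm{A} \leq C\norm{m}_{L^1}.
\end{equation}

The Weyl operators $(W_xh)(w) = k_x(w)h(w-x)$ are unitary. As in quantum harmonic analysis \cite{Werner,Fulsche}, we consider the translates $\alpha_x(S) = W_xSW_x^*$. They satisfy
\[\widetilde{\alpha_x(S)} = \tilde S(\cdot - x), \qquad \alpha_x(W_p) = e^{-2i\Imag\scpr{x}{p}}W_p.\]

\begin{defn}
A bounded operator $S$ is called \emph{entire} if $x \mapsto \alpha_x(S)$ extends to an entire operator-valued function $\zeta \mapsto \alpha_{\zeta}(S)$ on $\C^{2n}$. For $a > 0$, let $\B_a$ be the space of entire operators $S$ such that
\[\norm{\alpha_{iy}(S)} \leq C_M(1+\abs{y})^{-M}e^{2a\abs{y}^2}, \qquad y \in \R^{2n},\]
for every $M \in \N$.
\end{defn}

By the identity theorem, entire operators satisfy
\[\alpha_{x+\zeta}(S) = \alpha_x(\alpha_{\zeta}(S)), \qquad \widetilde{\alpha_{\zeta}(S)} = \tilde S(\cdot - \zeta), \qquad \alpha_{\zeta}(ST) = \alpha_{\zeta}(S)\alpha_{\zeta}(T).\]
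Hence $\norm{\alpha_{x+iy}(S)}$ does not depend on $x$, and $\B_a\B_b \subseteq \B_{a+b}$. In view of \eqref{Berezin}, the next lemma shows that condition (ii) of Theorem \ref{mthm} means $S \in \B_N$.

\begin{lem} \label{lem_kernel}
A bounded operator $S$ belongs to $\B_a$ if and only if, for every $M \in \N$,
\begin{equation} \label{growth}
|\tilde S(x+iy)| \leq C_M(1+\abs{y})^{-M}\exp\left(\frac{2a}{a+1}\abs{y}^2\right), \qquad x,y \in \R^{2n}.
\end{equation}
\end{lem}

\begin{proof}
Let $S \in \B_a$ and $\sigma = \frac{1}{a+1}$. The number $\tilde S(x+iy)$ is the value of the Berezin transform of $\alpha_{-i\sigma y}(S)$ at $x + i(1-\sigma)y$. By \eqref{Berezin},
\[|\tilde S(x+iy)| \leq C_M(1+\abs{y})^{-M}\exp\left(2\big(a\sigma^2 + (1-\sigma)^2\big)\abs{y}^2\right),\]
and $a\sigma^2 + (1-\sigma)^2 = \frac{a}{a+1}$.

Conversely, assume \eqref{growth} and fix $\zeta = x+iy$. For $y' \in \R^{2n}$ we have
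\[\frac{a}{a+1}\abs{y'-y}^2 - \abs{y'}^2 = a\abs{y}^2 - \frac{\abs{y'+ay}^2}{a+1} \quad \text{and} \quad 1+\abs{y} \leq (1+\abs{y'+ay})(1+\abs{y'-y}).\]
Therefore
\[e^{-2\abs{y'}^2}|\tilde S(x'+iy'-\zeta)| \leq C_M\frac{e^{2a\abs{y}^2}}{(1+\abs{y})^M} \, (1+\abs{y'+ay})^M\exp\left(-\frac{2\abs{y'+ay}^2}{a+1}\right).\]
By \eqref{Schur} there is an operator $S_{\zeta}$ with Berezin transform $\tilde S(\cdot - \zeta)$ and $\norm{S_{\zeta}} \leq C_M'(1+\abs{y})^{-M}e^{2a\abs{y}^2}$. The map $\zeta \mapsto S_{\zeta}$ is locally bounded and the functions $\zeta \mapsto \scpr{S_{\zeta}k_z}{k_w}$ are entire, so the map itself is entire. For real $\zeta$ it agrees with $\alpha_{\zeta}(S)$. Thus $S \in \B_a$.
\end{proof}

For $a \leq 1$ the elements of $\B_a$ are Toeplitz operators. This follows from the classical inversion formula for the heat transform, which was used for the same purpose in \cite{AmNo}.

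\begin{lem} \label{lem_symbol}
Let $s \geq 0$ and $a = \frac{1}{1+2s}$. Then $\B_a = \big\{T_{f^{(s)}} : f \in C_b^{\infty}(\C^n)\big\}$. In particular, $\B_1$ is the space of Toeplitz operators with symbols in $C_b^{\infty}(\C^n)$.
\end{lem}

\begin{proof}
Put $\tau = 1+s$, so that $\frac{2a}{a+1} = \frac{1}{\tau}$. The Berezin transform of $T_{f^{(s)}}$ is $f^{(\tau)}$, and its entire extension is
\[f^{(\tau)}(x+iy) = \frac{e^{\abs{y}^2/\tau}}{(\pi\tau)^n}\int_{\R^{2n}} f(x-u)e^{-\abs{u}^2/\tau}e^{-2iu \cdot y/\tau} \dd u.\]
If $f \in C_b^{\infty}(\C^n)$, the functions $u \mapsto f(x-u)e^{-\abs{u}^2/\tau}$ form a bounded subset of the Schwartz space. This gives \eqref{growth}.

Conversely, let $F = \tilde S$ satisfy \eqref{growth} and set
\begin{equation} \label{inversion}
f(x) = \frac{1}{(\pi\tau)^n}\int_{\R^{2n}} F(x+iy)e^{-\abs{y}^2/\tau} \dd y.
\end{equation}
Cauchy's estimates on polydiscs of radius $(1+\abs{y})^{-1}$ show that all derivatives of $F$ satisfy \eqref{growth} as well. Hence $f \in C_b^{\infty}(\C^n)$. The mean value property in $\C^{2n}$ yields
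\[f^{(\tau)}(x) = \frac{1}{(\pi\tau)^{2n}}\int_{\R^{2n}}\int_{\R^{2n}} F(x+u+iy)e^{-(\abs{u}^2+\abs{y}^2)/\tau} \dd u \dd y = F(x),\]
where the integral converges absolutely. So $S$ and $T_{f^{(s)}}$ have the same Berezin transform.
\end{proof}

We now come to the main step, which lowers the growth in one of the $2n$ directions. It is an operator-valued version of H\"ormander's $\bar\partial$-method for division problems \cite{Hormander}. We use a weighted Cauchy kernel of the type studied in \cite{BeAn}. Since this kernel commutes with real translations, the solutions are again orbits of single operators. For $y \in \R^{2n}$ and a fixed index $j$, we write $\hat y$ for the vector of the coordinates other than $y_j$.

\begin{lem} \label{lem_division}
Let $a > b > 0$ and $j \in \set{1, \ldots, 2n}$. Let $\omega \colon \R \to [0,\infty)$ be $1$-Lipschitz and let $\rho \colon \R^{2n-1} \to (0,\infty)$ be continuous. Suppose that $S$ is entire and
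\[\norm{\alpha_{iy}(S)} \leq \rho(\hat y)e^{2(a+b)y_j^2 - 2\omega(y_j)}.\]
Then $S = G_0\Theta_0 + G_1\Theta_1$ with entire operators $G_r$ and $\Theta_r$ such that
\[\norm{\alpha_{iy}(G_r)} \leq C\rho(\hat y)e^{2ay_j^2 - \omega(y_j)}, \qquad \norm{\alpha_{iy}(\Theta_r)} \leq Ce^{2by_j^2 - \omega(y_j)}, \qquad r = 0,1.\]
\end{lem}

\begin{proof}
We first construct the divisors. Choose $\ell > 0$, depending only on $b$, so large that
\begin{equation} \label{spacing}
2\sum_{m = 2,4,6,\ldots} e^{-m(4b\ell^2/3 - \ell)} \leq \frac{1}{2}.
\end{equation}
Since the form $\Imag\scpr{\cdot}{\cdot}$ is non-degenerate, there is a Weyl operator $U$ with $\alpha_x(U) = e^{-4ib\ell x_j}U$. For $r = 0,1$ and $\lambda = \xi+i\eta \in \C$ define
\[\theta_r(\lambda) = \sum_{k \in r+2\Z} e^{-2bk^2\ell^2 - \omega(k\ell)}e^{-4ibk\ell\lambda}U^k, \qquad \Theta_r = \theta_r(0).\]
The $k$-th term of this series is a scalar multiple of a unitary operator, and its norm is
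\[c_k(\eta) = \exp\left(2b\eta^2 - 2b(\eta-k\ell)^2 - \omega(k\ell)\right).\]
Put $E(\eta) = e^{2b\eta^2 - \omega(\eta)}$. From $\abs{\omega(k\ell) - \omega(\eta)} \leq \abs{\eta - k\ell}$ we get $\sum_k c_k(\eta) \leq CE(\eta)$. Hence $\Theta_r$ is entire, $\alpha_{\zeta}(\Theta_r) = \theta_r(\zeta_j)$ and $\norm{\theta_r(\lambda)} \leq CE(\eta)$, as required. Note that $\theta_0(\lambda)$ and $\theta_1(\lambda)$ commute.

If $\abs{\eta - k\ell} \leq \frac{2}{3}\ell$, then $c_k(\eta) \geq C^{-1}E(\eta)$. For such $\eta$ and $\abs{m} \geq 2$ we also have
\[(\eta - (k+m)\ell)^2 - (\eta - k\ell)^2 \geq m^2\ell^2 - \tfrac{4}{3}\abs{m}\ell^2 \geq \tfrac{2}{3}\abs{m}\ell^2,\]
and thus $c_{k+m}(\eta) \leq e^{-\abs{m}(4b\ell^2/3 - \ell)}c_k(\eta)$. By \eqref{spacing}, the other terms of the series containing the $k$-th term have total norm at most $\frac{1}{2}c_k(\eta)$. A Neumann series shows that $\theta_r(\lambda)$ is invertible with
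\begin{equation} \label{inverse}
\norm{\theta_r(\lambda)^{-1}} \leq \frac{C}{E(\eta)} \quad \text{for } \eta \in I_r := \bigcup_{k \in r+2\Z} \left(k\ell - \tfrac{2}{3}\ell, k\ell + \tfrac{2}{3}\ell\right).
\end{equation}

Next we divide smoothly. The sets $I_0$ and $I_1$ cover $\R$. Let $\chi_0 + \chi_1 = 1$ be a smooth $2\ell$-periodic partition of unity with $\chi_r$ supported in $I_r$. Then $\chi_0' = -\chi_1'$ is supported in $I_0 \cap I_1$. We write $\zeta \in \C^{2n}$ as $(\lambda,\hat\zeta)$ with $\lambda = \zeta_j = \xi + i\eta$ and set
\[v_r(\zeta) = \chi_r(\eta)\alpha_{\zeta}(S)\theta_r(\lambda)^{-1}, \qquad h(\zeta) = \tfrac{i}{2}\chi_0'(\eta)\alpha_{\zeta}(S)\theta_0(\lambda)^{-1}\theta_1(\lambda)^{-1},\]
both extended by zero. These functions are smooth, and they are holomorphic in $\hat\zeta$. Because $\theta_0$ and $\theta_1$ commute,
\begin{equation} \label{smooth_division}
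v_0\theta_0 + v_1\theta_1 = \alpha_{\zeta}(S), \qquad \frac{\partial v_0}{\partial\bar\lambda} = h\theta_1, \qquad \frac{\partial v_1}{\partial\bar\lambda} = -h\theta_0.
\end{equation}
With $\kappa = 2(a-b) > 0$, the hypothesis and \eqref{inverse} give
\[\norm{v_r(\zeta)} \leq C\rho(\hat y)e^{2a\eta^2 - \omega(\eta)}, \qquad \norm{h(\zeta)} \leq C\rho(\hat y)e^{\kappa\eta^2}.\]

It remains to correct $v_0$ and $v_1$ to holomorphic functions. Define
\[q(\lambda,\hat\zeta) = \frac{1}{\pi}\int_{\C} \frac{K(\lambda,\nu)}{\lambda-\nu}h(\nu,\hat\zeta) \dd v(\nu), \qquad K(\lambda,\nu) = \exp\left(-\frac{\kappa}{2}(\lambda-\nu)^2 - 2i\kappa(\lambda-\nu)\Imag\nu\right).\]
A direct computation shows
\[\abs{K(\lambda,\nu)} = \exp\left(\kappa\eta^2 - \kappa(\Imag\nu)^2 - \frac{\kappa}{2}\abs{\lambda-\nu}^2\right).\]
So the integral converges in norm, $q$ is continuous and holomorphic in $\hat\zeta$, and $\norm{q(\zeta)} \leq C\rho(\hat y)e^{\kappa\eta^2}$. As $K$ is entire in $\lambda$ and $K(\nu,\nu) = 1$, we have $\partial q/\partial\bar\lambda = h$ in the sense of distributions. By \eqref{smooth_division} and Weyl's lemma, the functions
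\[u_0 = v_0 - q\theta_1, \qquad u_1 = v_1 + q\theta_0\]
are therefore entire on $\C^{2n}$. They satisfy
\[u_0\theta_0 + u_1\theta_1 = \alpha_{\zeta}(S) \quad \text{and} \quad \norm{u_r(\zeta)} \leq C\rho(\hat y)e^{2a\eta^2 - \omega(\eta)}.\]

Finally, consider the property $F(\zeta+x) = \alpha_x(F(\zeta))$ for all $x \in \R^{2n}$. It holds for $\alpha_{\zeta}(S)$ and $\theta_r(\zeta_j)$. It passes to $v_r$ and $h$, since the cutoffs depend only on $\eta$. It passes to $q$, since $K(\lambda+x_j,\nu+x_j) = K(\lambda,\nu)$. Hence it holds for $u_r$. Consequently, $G_r := u_r(0)$ is entire with $\alpha_{\zeta}(G_r) = u_r(\zeta)$, and $S = G_0\Theta_0 + G_1\Theta_1$.
\end{proof}

The function $\omega$ allows us to share the rapidly decreasing factor between $G_r$ and $\Theta_r$. As in the factorization theorem of Dixmier and Malliavin \cite{DiMa}, it has to be adapted to the operator that is being factored.

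\begin{prop} \label{factorization}
For all $a,b > 0$, the space $\B_{a+b}$ is the linear span of the products $G\Theta$ with $G \in \B_a$ and $\Theta \in \B_b$. If $a > b$, then every element of $\B_{a+b}$ is a sum of $4^n$ such products.
\end{prop}

\begin{proof}
We already know that $\B_a\B_b \subseteq \B_{a+b}$. Let $a > b$ and $0 \neq S \in \B_{a+b}$. The function
\[m(r) = \inf_{\abs{y} \geq r}\left(2(a+b)\abs{y}^2 - \log\norm{\alpha_{iy}(S)}\right), \qquad r \geq 0,\]
is finite and non-decreasing, and $m(r)/\log r \to \infty$ as $r \to \infty$. Put $m_0 = (m - m(0))/(4n)$ and
\[\omega(\eta) = \inf_{r \geq 0}\big(m_0(r) + \big|\abs{\eta} - r\big|\big).\]
Then $\omega$ is $1$-Lipschitz and
\[0 \leq \min\set{m_0(\abs{\eta}/2), \abs{\eta}/2} \leq \omega(\eta) \leq m_0(\abs{\eta}).\]
The lower bound shows that $\prod_j e^{-\omega(y_j)}$ decreases faster than every power of $\abs{y}$. The upper bound gives $2\sum_j \omega(y_j) \leq m(\abs{y}) - m(0)$, and hence
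\[\norm{\alpha_{iy}(S)} \leq e^{-m(0)}\prod_{j=1}^{2n} e^{2(a+b)y_j^2 - 2\omega(y_j)}.\]
Apply Lemma \ref{lem_division} to $S$ with $j = 1$, then to the two resulting left factors with $j = 2$, and so on. After $2n$ steps, $S$ is written as a sum of $2^{2n}$ products $G\Theta$, where $\Theta$ is a product of one theta series for each direction and
\[\norm{\alpha_{iy}(G)} \leq Ce^{2a\abs{y}^2}\prod_{j=1}^{2n} e^{-\omega(y_j)}, \qquad \norm{\alpha_{iy}(\Theta)} \leq Ce^{2b\abs{y}^2}\prod_{j=1}^{2n} e^{-\omega(y_j)}.\]
Thus $G \in \B_a$ and $\Theta \in \B_b$.

For arbitrary $a$ and $b$, choose $k \in \N$ with $b/k < a$. Splitting off a factor in $\B_{b/k}$ a total of $k$ times writes $S$ as a sum of $4^{nk}$ products $G\Theta_1 \cdots \Theta_k$ with $G \in \B_a$ and $\Theta_1 \cdots \Theta_k \in \B_b$.
\end{proof}

Theorem \ref{mthm} now follows by induction on the number of factors.

\begin{proof}[Proof of Theorem \ref{mthm}]
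By Lemma \ref{lem_kernel} and \eqref{Berezin}, condition (ii) says that $S \in \B_N$. By Lemma \ref{lem_symbol}, condition (i) says that $S$ is a finite sum of products of $N$ elements of $\B_1$. This settles $N = 1$ and shows that (i) implies (ii) for all $N$.

For the converse, the last paragraph of the preceding proof with $a = b = 1$ and $k = 2$ shows that every element of $\B_2$ is a sum of $4^{2n}$ products of two elements of $\B_1$. For $N \geq 3$, every element of $\B_N$ is a sum of $4^n$ products $G\Theta$ with $G \in \B_{N-1}$ and $\Theta \in \B_1$. By induction, it is a sum of $4^{nN}$ products of $N$ elements of $\B_1$.
\end{proof}

\begin{rem}
The proof gives some information on the symbols. In each summand, every factor except the first is fixed by $\alpha_x$ for all $x$ in a lattice. By \eqref{inversion}, the symbols $f_2, \ldots, f_N$ are therefore periodic. If $S$ is compact, then so is $\alpha_{\zeta}(S)$ for all $\zeta$, because its image in the Calkin algebra is entire and vanishes on $\R^{2n}$. The operators $G_r$ in Lemma \ref{lem_division} are then compact as well. So the first factor of each summand is compact, and \eqref{inversion} with dominated convergence shows that $f_1$ vanishes at infinity.
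\end{rem}

\section{Proofs of Corollaries 2 and 3}

\begin{proof}[Proof of Corollary \ref{cor_algebra}]
Clearly (ii) implies (i), and (i) implies (iii) by \eqref{necessary}. If (iii) holds, then Theorem \ref{mthm} applies to every $N$ with $\frac{1}{2(N+1)} < c$, which gives (ii).

Assume (iv). By \eqref{Toeplitz} we have $\abs{\scpr{T_fk_z}{k_w}} \leq \norm{f}_{\infty}e^{-\abs{z-w}^2/4}$, and therefore
\[\abs{\scpr{Sk_z}{k_w}} \leq CR^{-\delta} + Re^{-\abs{z-w}^2/4}\]
for all $R \geq 1$. The choice $R = e^{\abs{z-w}^2/8}$ gives (iii).

Finally, assume (iii), so that $S \in \B_a$ for some $a > 0$. Let $F = \tilde S$ and $F_y = F(\cdot + iy)$. By \eqref{Berezin}, $\norm{F_y}_{\infty} \leq e^{2\abs{y}^2}\norm{S}$. Put $\gamma(\zeta) = \pi^{-n}e^{-\zeta \cdot \zeta}$ and $\sigma = \frac{1}{1+2a}$. Comparing Berezin transforms and then shifting the contour, we get
\[T_{F_y} = \int_{\R^{2n}} \alpha_{x-iy}(S)\gamma(x) \dd x = \int_{\R^{2n}} \alpha_{x-i\sigma y}(S)\gamma(x+i(1-\sigma)y) \dd x.\]
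Since $2a\sigma^2 + (1-\sigma)^2 = 1-\sigma$, it follows that $\|T_{F_y}\| \leq Ce^{(1-\sigma)\abs{y}^2}$. Hence
\[A := \int_{\R^{2n}} T_{F_y}\gamma(y) \dd y\]
converges in norm. The Berezin transform of $T_{F_y}$ is $F^{(1)}(\cdot + iy)$, which is thus bounded by $Ce^{(1-\sigma)\abs{y}^2}$. So $\tilde A$ is given by \eqref{inversion} with $\tau = 1$ and with $F^{(1)}$ in place of $F$, and the proof of Lemma \ref{lem_symbol} shows that $\tilde A^{(1)} = F^{(1)}$. The heat transform is injective on $L^{\infty}(\C^n)$, so $A = S$.

Restricting the integral defining $A$ to $\abs{y} \leq r$ gives a Toeplitz operator. Its symbol is bounded by $Ce^{2r^2}$ and its distance to $S$ is at most $Ce^{-\sigma r^2/2}$. This is (iv) with $\delta = \sigma/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sharp}]
Let $a = \frac{1}{1+2s}$ and $b = \frac{1}{1+2s'}$. By Lemma \ref{lem_symbol} and Proposition \ref{factorization}, the products in question span $\B_{a+b}$. Moreover, $a+b \leq 1$ if and only if $4ss' \geq 1$, and equality holds in both inequalities at the same time. If $a+b \leq 1$, then $\B_{a+b} \subseteq \B_1$, with equality for $a+b = 1$, and Lemma \ref{lem_symbol} applies.

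If $a+b > 1$, choose $\lambda$ with $1 < \frac{1-\lambda}{1+\lambda} < a+b$. By \eqref{dilation} and Lemma \ref{lem_kernel}, the operator $D_{\lambda}$ belongs to $\B_{a+b}$ but violates \eqref{necessary} for $N = 1$. So at least one of the products is not a Toeplitz operator with bounded symbol.
\end{proof}

\section{Proof of Theorem 4}

In this section $\mathrm{d}A$ is the normalized area measure on $\D$. The proof compares Mellin transforms, as is usual for quasihomogeneous symbols (see \cite{LSZ}). A single Fourier mode gives a linear condition on $f$ or on $g$. The following lemma shows that this condition forces holomorphy once it holds for all M\"obius translates.

\begin{lem} \label{lem_Bergman}
Let $f \in L^{\infty}(\D)$ and suppose that
\begin{equation} \label{moment}
\int_{\D} f(\varphi(z))\frac{\bar z}{z^2} \dd A(z) = 0
\end{equation}
for all $\varphi \in \Aut(\D)$. Then $\bar f$ is holomorphic.
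\end{lem}

\begin{proof}
Take $\varphi(z) = \frac{z+p}{1+\bar pz}$ with $p \in \D$ and substitute $w = \varphi(z)$. With $Q(z) = \bar z/z^2$, equation \eqref{moment} becomes
\[\int_{\D} f(w)\frac{Q(p-w)}{(1-p\bar w)^3} \dd A(w) = 0, \qquad p \in \D.\]
In the sense of distributions we have $Q = -\partial(\bar z/z)$, $\bar\partial(\bar z/z) = 1/z$ and $\bar\partial(1/z) = \pi\delta_0$. Hence $\bar\partial^2Q = -\pi\partial\delta_0$. Let $\chi \in C_c^{\infty}(\D)$, multiply the last display by $\bar\partial^2\chi(p)$ and integrate over $p$. As $(1-p\bar w)^{-3}$ is holomorphic in $p$, Fubini's theorem gives
\[0 = \int_{\D} f(w)\left.\frac{\partial}{\partial p}\frac{\chi(p)}{(1-p\bar w)^3}\right|_{p=w} \mathrm{d}A(w) = \int_{\D} f(w)\frac{\partial}{\partial w}\frac{\chi(w)}{(1-\abs{w}^2)^3} \dd A(w).\]
Since $\chi$ is arbitrary, $\partial f = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm2}]
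If (ii) holds, then (i) holds with $h_{\varphi} = f \cdot (g \circ \varphi)$. Assume (i) and fix $\varphi,\psi \in \Aut(\D)$. Conjugation with the unitary operator $u \mapsto (u \circ \varphi)\varphi'$ shows that $T_{f \circ \varphi}T_{g \circ \psi}$ is the Toeplitz operator with symbol $h_{\psi \circ \varphi^{-1}} \circ \varphi$. If we compose $\varphi$ and $\psi$ with arbitrary rotations, these symbols stay bounded by some constant $C$. Let
\[F(z) = \frac{1}{2\pi}\int_0^{2\pi} f(\varphi(e^{i\vartheta}z))e^{-3i\vartheta} \dd\vartheta, \qquad G(z) = \frac{1}{2\pi}\int_0^{2\pi} g(\psi(e^{i\vartheta}z))e^{3i\vartheta} \dd\vartheta.\]
The set $\set{T_h : \norm{h}_{\infty} \leq C}$ is absolutely convex and compact in the weak operator topology. Averaging over both rotations therefore gives $T_FT_G = T_h$ for some $h \in L^{\infty}(\D)$.

The functions
\[\Phi(\lambda) = \int_{\D} F(z)\bar z^3\abs{z}^{2\lambda-6} \dd A(z), \quad \Psi(\lambda) = \int_{\D} G(z)z^3\abs{z}^{2\lambda-6} \dd A(z), \quad H(\lambda) = \int_{\D} h(z)\abs{z}^{2\lambda} \dd A(z)\]
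are bounded and holomorphic for $\Real\lambda > \frac{3}{4}$. We have $T_Gz^k = 0$ for $k = 0,1,2$ and $T_Gz^k = (k-2)\Psi(k)z^{k-3}$ for $k \geq 3$. Since $H(k) = \scpr{T_FT_Gz^k}{z^k}$, this gives
\[H(1) = 0 \quad \text{and} \quad H(k) = (k-2)\Phi(k)\Psi(k) \quad \text{for } k \geq 3.\]
So the bounded holomorphic function $\big(H(\lambda) - (\lambda-2)\Phi(\lambda)\Psi(\lambda)\big)/(\lambda+1)$ vanishes at all integers $k \geq 3$. These zeros violate the Blaschke condition for the half-plane, and the function vanishes identically. At $\lambda = 1$ we obtain $\Phi(1)\Psi(1) = 0$, that is,
\[\left(\int_{\D} f(\varphi(z))\frac{\bar z}{z^2} \dd A(z)\right)\left(\int_{\D} g(\psi(z))\frac{z}{\bar z^2} \dd A(z)\right) = 0.\]
Here $\varphi$ and $\psi$ are independent of each other. Hence either $f$ or $\bar g$ satisfies \eqref{moment} for all elements of $\Aut(\D)$, and Lemma \ref{lem_Bergman} gives (ii).
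\end{proof}

\begin{rem}
It follows that no invariant smoothing can play the role of the heat transform on the Bergman space. Let $B$ be a bounded linear operator on $L^{\infty}(\D)$ that commutes with $\Aut(\D)$ and has a non-constant real function $Bf_0$ in its range. Any power of the Berezin transform is an example. Then $T_{Bf}T_{Bg}$ is not a Toeplitz operator with bounded symbol for some $f,g \in L^{\infty}(\D)$. Otherwise the closed graph theorem and the uniform boundedness principle would bound the symbol of this product by $C\norm{f}_{\infty}\norm{g}_{\infty}$. The pair $(Bf_0,Bf_0)$ would then satisfy (i) but not (ii) in Theorem \ref{mthm2}.
\end{rem}

\section{Open problems}

We close with four questions that are not answered by our results.

\paragraph{(1) Characterize single products.} Theorem \ref{mthm} describes finite sums of products. We do not know whether every operator with Gaussian decay is a single product of Toeplitz operators. The corresponding problem for convolutions of test functions has a positive answer on $\R$ \cite{Yulmukhametov} and a negative one in higher dimensions \cite{DiMa,RST}.

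\vspace{-0.3cm}
\paragraph{(2) Find the least number of summands.} The bound $4^{nN}$ comes from treating each direction and each factor separately, and we do not expect it to be optimal. In particular, we do not know whether the number of summands must grow with $N$.

\vspace{-0.3cm}
\paragraph{(3) Describe sums of products of $N$ Toeplitz operators with merely bounded symbols.} For a fixed $N$, condition \eqref{necessary} is necessary and condition (ii) of Theorem \ref{mthm} is sufficient. Operators satisfying \eqref{necessary} can always be written with $N+1$ factors, but we have no criterion for when $N$ factors are enough in this borderline case.

\vspace{-0.3cm}
\paragraph{(4) Describe the finite sums of Toeplitz products on the Bergman space.} Our proof uses the commutativity of the translations and the fact that Weyl operators are unitary eigenvectors for them. Neither is available on the disc. It would also be interesting to know whether the local bound on $h_{\varphi}$ can be dropped in Theorem \ref{mthm2}.

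\begin{thebibliography}{99}

\bibitem{AhCu} P.~Ahern and \v{Z}.~\v{C}u\v{c}kovi\'c, \emph{A theorem of Brown--Halmos type for Bergman space Toeplitz operators}, J. Funct. Anal. 187 (2001), 200--210.

\bibitem{AmNo} L.~Amour and J.~Nourrigat, \emph{Integral formulas for the Weyl and anti-Wick symbols}, arXiv:1806.04898.

\bibitem{Bauer} W.~Bauer, \emph{Berezin--Toeplitz quantization and composition formulas}, J. Funct. Anal. 256 (2009), 3107--3142.

\bibitem{BaFuRo} W.~Bauer, R.~Fulsche and M.~A.~Rodriguez Rodriguez, \emph{Operators in the Fock-Toeplitz algebra}, arXiv:2405.20792.

\bibitem{BeAn} B.~Berndtsson and M.~Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), no.~3, 91--110.

\bibitem{BroHa} A.~Brown and P.~R.~Halmos, \emph{Algebraic properties of Toeplitz operators}, J. Reine Angew. Math. 213 (1964), 89--102.

\bibitem{DiMa} J.~Dixmier and P.~Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978), 305--330.

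\bibitem{Fulsche} R.~Fulsche, \emph{Correspondence theory on $p$-Fock spaces with applications to Toeplitz algebras}, J. Funct. Anal. 279 (2020), 108661.

\bibitem{Hagger} R.~Hagger, \emph{A product expansion for Toeplitz operators on the Fock space}, arXiv:1808.10376.

\bibitem{Hagger2} R.~Hagger, \emph{Essential commutants and characterizations of the Toeplitz algebra}, arXiv:2002.02344.

\bibitem{Hormander} L.~H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem{LiLuZu} Z.~Lin, Y.~Lu and C.~Zu, \emph{A Fourier criterion for the Toeplitzness of operators on Fock spaces}, arXiv:2607.04102.

\bibitem{LSZ} I.~Louhichi, E.~Strouse and L.~Zakariasy, \emph{Products of Toeplitz operators on the Bergman space}, Integral Equations Operator Theory 54 (2006), 525--539.

\bibitem{RST} L.~A.~Rubel, W.~A.~Squires and B.~A.~Taylor, \emph{Irreducibility of certain entire functions with applications to harmonic analysis}, Ann. of Math. 108 (1978), 553--567.

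\bibitem{Werner} R.~Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. 25 (1984), 1404--1411.

\bibitem{Xia} J.~Xia, \emph{Localization and the Toeplitz algebra on the Bergman space}, J. Funct. Anal. 269 (2015), 781--814.

\bibitem{XiaZheng} J.~Xia and D.~Zheng, \emph{Localization and Berezin transform on the Fock space}, J. Funct. Anal. 264 (2013), 97--117.

\bibitem{Yulmukhametov} R.~S.~Yulmukhametov, \emph{Solution of the Ehrenpreis factorization problem}, Sb. Math. 190 (1999), 597--629.

\bibitem{Zhu} K.~Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
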